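\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of the low energy dispersive estimates of Erdo\u{g}an,
Goldberg and Green for the massless Dirac operator with a potential on $\R^2$.
The spectral density is written as a product of three operators acting between
weighted $L^1$ and $L^\infty$ spaces, and the time decay is read off from its
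second differences. There is no Born expansion, and zero energy resonances and
eigenvalues are handled together by one positivity argument. When such
obstructions are present, the proof also requires one power less decay of the
potential than the original one.
\end{abstract}

\title[The Massless Dirac Equation in the Plane]{The Massless Dirac Equation in
the Plane: A Short Proof of the Low Energy Dispersive Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the time decay of solutions to the massless Dirac equation
$$
 i\partial_t\psi=H\psi,\qquad H=D_0+V(x),\qquad D_0=-i\alpha\cdot\nabla,
$$
where $x\in\R^2$, $\psi$ takes values in $\C^2$, and
$$
 \alpha_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \alpha_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
$$
The potential $V$ is a bounded function with values in the Hermitian $2\times2$
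matrices, so $H$ is self-adjoint on the domain of $D_0$.

The decay rate depends on the space $\mN$ of bounded distributional solutions of
$H\psi=0$ that tend to zero at infinity. Zero energy is \emph{regular} if
$\mN=\{0\}$, and there is \emph{only an eigenvalue} at zero if
$\{0\}\ne\mN\subset L^2$. Elements of $\mN\setminus L^2$ are the p-wave
resonances. We check in Section~\ref{sec:TC} that this terminology agrees with
\cite[Definition~4.1]{EGG}.

We write $\la x\ra=(1+|x|^2)^{1/2}$ and
$L^{p,\sigma}=\{f:\la x\ra^\sigma f\in L^p\}$, and $P_{ac}$ is the projection
onto the absolutely continuous subspace of $H$. Let $\chi$ be a smooth even
function, equal to one on $[-\lambda_1,\lambda_1]$ and supported in
$[-2\lambda_1,2\lambda_1]$, where $\lambda_1>0$ is small depending only on $V$.
Implicit constants may depend on $V$, $\chi$ and the exponents. We prove the
following.

\begin{theorem}\label{thm:main}
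Let $\gamma\ge0$, and let $V$ be Hermitian with $|V(x)|\les\la x\ra^{-\beta}$ for
some $\beta>2+2\gamma$.
\begin{enumerate}[i)]
\item If zero is regular and $\gamma<\frac32$, then
$$
 \|e^{-itH}\chi(H)\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}
 \les\la t\ra^{-\frac12-\gamma}.
$$
\item If zero is not regular and $\gamma<\frac12$, then
$$
 \|e^{-itH}P_{ac}\chi(H)-F_t\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}
 \les\la t\ra^{-\frac12-\gamma},
$$
where $F_t$ is the finite rank operator \eqref{eq:Ft}. It obeys
$\|F_t\|_{L^1\to L^\infty}\les1$ for all $t$, and
$\|F_t\|_{L^1\to L^\infty}\les(\log|t|)^{-1}$ for $|t|>2$.
\item The operator $F_t$ vanishes when there is only an eigenvalue at zero.
\end{enumerate}
\end{theorem}

This is the main theorem of Erdo\u{g}an, Goldberg and Green
\cite[Theorem~1.1]{EGG}, except that ii) and iii) are proved there under the
stronger hypothesis $\beta>3+2\gamma$. The case $\gamma=0$ gives the
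$L^1\to L^\infty$ bounds. The supplementary high energy theorem of \cite{EGG} is
not considered here.

Our starting point is Stone's formula in factored form. With
$\mR_0(\lambda)=(D_0-\lambda-i0)^{-1}$ and $\mu(\lambda)$ the spectral density of
$D_0$, it reads
\begin{equation}\label{eq:Stone}
 e^{-itH}P_{ac}\chi(H)=\int_\R e^{-it\lambda}\chi(\lambda)\,
 W(\lambda)^*\mu(\lambda)W(\lambda)\,d\lambda,
 \qquad W=(I+V\mR_0)^{-1}.
\end{equation}
We take the inverse on $L^{1,\gamma}$, and the proof becomes a count of powers of
$\lambda$. The factor $\mu$ has size $|\lambda|$. If zero is regular, $W$ is
bounded. Otherwise $W$ is a finite rank term of size at most $|\lambda|^{-1}$
plus an almost bounded error, and only the product of the two finite rank terms
can decay slowly in time. We measure size by a bound on first and second
differences which is preserved by products and inverses, so that the count gives
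the time decay directly.

The proof in \cite{EGG}, like that of its three dimensional analogue by Green,
Lane, Lyons, Ravishankar and Shaw \cite{GLLRS}, uses the symmetric resolvent
identity on $L^2$. The kernel of $\mR_0$ is not locally square integrable, so in
\cite{EGG} the identity is iterated. The Born terms and the remainder are then
estimated separately, with one argument for $\gamma<\frac12$ and another for
$\gamma\ge\frac12$. At a singular threshold, the lemma of Jensen and Nenciu
\cite{JN} leads to a matrix which is inverted by separating resonances from
eigenfunctions, distinguishing cases by the number of resonances, and applying the
Feshbach formula. Of these steps we keep only the reduction to a matrix.

The individual tools are known. The factorization in \eqref{eq:Stone} comes from
stationary scattering theory, and D'Ancona and Fanelli \cite{DF} used it for decay
estimates in three dimensions. For Schr\"odinger operators, the analogue of
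$I+V\mR_0$ was inverted on $L^1$ by Goldberg \cite{G06} and by Beceanu and
Goldberg \cite{BG}; see \cite{G10} for zero energy eigenvalues and Beceanu
\cite{Bec} for the plane. From \cite{EGG} we take the idea of replacing
integration by parts with a shift by half a period, which we apply twice. The
matrix $A(\lambda)$ below and the positivity in Lemma~\ref{lem:Q} also appear
there. Our reduction to this matrix is the Lyapunov--Schmidt procedure, a variant
of the one in \cite{JN}. No result of these papers is assumed. Apart from standard
real and functional analysis, we use only the facts on Bessel functions listed in
Section~\ref{sec:free}.

Section~\ref{sec:free} contains all the estimates on the free resolvent. Formula
\eqref{eq:Stone} and part i) are proved in Section~\ref{sec:reg}. We expand $W$ at
a singular threshold in Section~\ref{sec:exp} and deduce ii) and iii) in
Section~\ref{sec:nonreg}. Two lemmas on zero energy solutions and one on Fourier
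integrals are postponed to Sections~\ref{sec:TC} and~\ref{sec:int}.

\section{Free resolvent estimates near zero energy}\label{sec:free}

Fix $0\le\gamma<\frac32$, $\beta>2+2\gamma$ and $0<\eps<\frac12$, and set
$$
 s=\tfrac12+\gamma<2,\qquad Y=L^{1,\gamma},\qquad Y^*=L^{\infty,-\gamma},\qquad
 \Lambda=\{\lambda\in\R:0<|\lambda|<\lambda_0\}.
$$
Adjoints refer to the pairing $\la f,h\ra=\int f^*h\,dx$. The number
$\lambda_0\le\frac12$ will be decreased finitely many times, and we take
$4\lambda_1<\lambda_0$. A \emph{weight} is a positive even function whose values
are comparable at points within a factor of two of each other. Let
$\delta_\tau f(\lambda)=f(\lambda+\tau)-f(\lambda)$.

\begin{defin}
For a weight $w$ and a function $f$ from $\Lambda$ to a Banach space, we write
$f=O_s(w)$ if
\begin{equation}\label{eq:Os}
 \|\delta_\tau^jf(\lambda)\|\les w(\lambda)\,(\tau/|\lambda|)^{js/2},
 \qquad j=0,1,2,
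\end{equation}
whenever $\tau>0$, $j\tau\le|\lambda|/2$ and $\lambda,\lambda+j\tau\in\Lambda$.
\end{defin}

For each $j$, the bound \eqref{eq:Os} follows from
$\|\lambda^jf^{(j)}(\lambda)\|\les w(\lambda)$, because $s<2$. We will use the
first of the following rules without comment.

\begin{lemma}\label{lem:calc}
Let $f$ and $h$ be operator-valued functions on $\Lambda$.
\begin{enumerate}[i)]
\item If $f=O_s(w_1)$ and $h=O_s(w_2)$, then $fh=O_s(w_1w_2)$.
\item If $f^{-1}$ exists and is uniformly bounded, and $f$ satisfies
\eqref{eq:Os} with $w=1$ for $j=1,2$, then $f^{-1}=O_s(1)$.
\item If $f=O_s(|\lambda|^a)$ with $a>0$, then
$(I+f)^{-1}=I+O_s(|\lambda|^a)$ for small $\lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=\delta_\tau$, and let a subscript $k$ denote evaluation at
$\lambda+k\tau$. Then
$$
 \delta(fh)=(\delta f)h_1+f\,\delta h,\qquad
 \delta^2(fh)=(\delta^2f)h_2+2(\delta f)(\delta h)_1+f\,\delta^2h,
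$$
which gives i). For $h=f^{-1}$ the left sides vanish, and solving for $\delta h$
and then for $\delta^2h$ gives ii). In iii), the inverse is bounded by a Neumann
series, so it is $O_s(1)$ by ii), and it equals $I-f(I+f)^{-1}$.
\end{proof}

The next lemma is the source of the exponent $\frac12+\gamma$.

\begin{lemma}\label{lem:dilate}
Suppose that $|\zeta^jF^{(j)}(\zeta)|\les w(\zeta)\la\zeta\ra^{j-\frac12}$ for
$j=0,1,2$ and real $\zeta\neq0$, where $w$ is a weight. Then
$F(\lambda r)=O_s\big(w(\lambda r)\la r\ra^\gamma\big)$, uniformly in $r>0$.
\end{lemma}

\begin{proof}
Estimating the $j$-th difference either by the function or by its $j$-th
derivative gives
$$
 |\delta_\tau^j[F(\lambda r)]|\les w(\lambda r)\la\lambda r\ra^{-\frac12}
 \min\big(1,\la\lambda r\ra\tau/|\lambda|\big)^j.
$$
Now use $\min(1,a)\le a^{s/2}$ and
$\la\lambda r\ra^{(js-1)/2}\le\la r\ra^\gamma$.
\end{proof}

We need the following properties of the Hankel functions $H^{(1)}_0$ and
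$H^{(1)}_1=-(H_0^{(1)})'$ on $0\le\arg\zeta\le\pi$, see \cite[Chapter~9]{AS}. For
$|\zeta|\ge1$, these functions and their first two derivatives are
$O(|\zeta|^{-1/2})$. For real $\zeta\ne0$ one has
$\Re H_n^{(1)}(\zeta)=\operatorname{sgn}(\zeta)J_n(\zeta)$, where $J_n$ is entire,
$J_0(0)=1$ and $J_1(0)=0$. Finally, let $\gamma_E$ be Euler's constant and
$$
 g(\zeta)=\frac i4-\frac1{2\pi}\Big(\log\frac\zeta2+\gamma_E\Big).
$$
Then $\frac i4H_0^{(1)}(\zeta)-g(\zeta)$ and
$H_1^{(1)}(\zeta)+\frac{2i}{\pi\zeta}$ both have the form
$\zeta\,(a(\zeta)+b(\zeta)\log\zeta)$ with $a$ and $b$ entire.

Write $x=r\omega$ with $r=|x|$. For $\Im z>0$, the operator $(-\Delta-z^2)^{-1}$
is convolution with $\frac i4H_0^{(1)}(zr)$. Hence
$(D_0-z)^{-1}=(D_0+z)(-\Delta-z^2)^{-1}$ is convolution with
\begin{equation}\label{eq:R0}
 \mR_0(z)(x)=\frac{iz}4\big[H_0^{(1)}(zr)+i\alpha\cdot\omega\,H_1^{(1)}(zr)\big]
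 =G(x)+z\,\kappa(zr),
\end{equation}
where, suppressing the dependence of $\kappa$ on $\omega$,
$$
 G(x)=\frac{i\alpha\cdot x}{2\pi|x|^2},\qquad
 \kappa(\zeta)=\frac i4H_0^{(1)}(\zeta)
 -\frac{\alpha\cdot\omega}4\Big(H_1^{(1)}(\zeta)+\frac{2i}{\pi\zeta}\Big).
$$
We identify kernels with their convolution operators, and define $\mR_0(z)$ for
real $z$ by \eqref{eq:R0}, with $\mR_0(0)=G$. The kernel $G$ is the fundamental
solution of $D_0$, with Fourier transform $(\alpha\cdot\xi)^{-1}$, and
$G(-x)^*=G(x)$. For real $\lambda$ put
\begin{equation}\label{eq:mu}
 \mu(\lambda)(x)=\frac{\mR_0(\lambda)(x)-\mR_0(\lambda)(-x)^*}{2\pi i}
 =\frac{|\lambda|}{4\pi}\,m(\lambda r),\qquad m=J_0+i\alpha\cdot\omega\,J_1.
\end{equation}
By the properties listed above, the hypothesis of Lemma~\ref{lem:dilate} holds,
uniformly in $\omega$, for the pairs
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 F&\quad m\quad&\quad\kappa\quad&\quad m-1\quad&\quad\kappa-g\quad\\ \hline
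 w&1&1+|\zeta|^{-\eps}&|\zeta|&|\zeta|^{1-\eps}
\end{array}
\end{equation}
For $|\zeta|\le1$ this follows from the series. For $|\zeta|\ge1$ it follows from
the $O(|\zeta|^{-1/2})$ bounds and from
$|\zeta^jg^{(j)}(\zeta)|\les|\zeta|^{\frac12-\eps}$.

\begin{lemma}\label{lem:free}
Let $T(z)=I+V\mR_0(z)$ and $E(\lambda)=T(\lambda)-T(0)$.
\begin{enumerate}[i)]
\item On $\{|z|\le1,\ \Im z\ge0\}$, the kernel $\mR_0(z)$ depends continuously on
$z$ in $L^{3/2}+L^\infty$. The operators $V\mR_0(z):L^1\to Y\cap L^{3/2}$ are
bounded and norm continuous in $z$, and they are compact on $Y$.
\item We have $\mu=O_s(|\lambda|)$ as an operator from $Y$ to $Y^*$, and
$E=O_s(|\lambda|^{1-\eps})$ as an operator on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The kernel is jointly continuous in $z$ and $x\neq0$. It is dominated by a
multiple of $r^{-1}+r^{-1/2}$, which is locally in $L^{3/2}$ and tends to zero at
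infinity. So, in $L^{3/2}+L^\infty$, it is continuous in $z$ and is a limit of
$C_c^\infty$ kernels. Since $\la x\ra^\gamma V\in L^1\cap L^\infty$, the
inequalities of Young and H\"older give
$$
 \|V(k*h)\|_{Y\cap L^{3/2}}\les\|k\|_{L^{3/2}+L^\infty}\|h\|_1.
$$
This proves boundedness and continuity, and reduces compactness to the case
$k\in C_c^\infty$. There it follows from the Arzel\`a--Ascoli theorem and
dominated convergence.

ii) Apply Lemma~\ref{lem:dilate} to the first two columns of \eqref{eq:table},
with $r=|x-y|$ and $\la r\ra\les\la x\ra\la y\ra$. The kernels of $\mu$ and $E$
are, respectively,
$$
 O_s\big(|\lambda|\la x\ra^\gamma\la y\ra^\gamma\big)\quad\text{and}\quad
 O_s\big(|\lambda|^{1-\eps}(1+|x-y|^{-\eps})
 \la x\ra^{\gamma-\beta}\la y\ra^\gamma\big).
$$
Both claims follow, since
$\sup_y\int\la x\ra^{2\gamma-\beta}(1+|x-y|^{-\eps})\,dx<\infty$.
\end{proof}

In particular $T(\lambda)$ is a Fredholm operator of index zero on $Y$. When it is
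injective we denote its inverse by $W(\lambda)$.

\section{Low energy decay when zero is regular}\label{sec:reg}

We first justify \eqref{eq:Stone}. This step makes no assumption on the threshold.

\begin{lemma}\label{lem:Stone}
Suppose that $T(\lambda)$ is invertible on $Y$ for all $\lambda$ in an open set
$\Omega\subset(-1,1)$. Then the spectrum of $H$ in $\Omega$ is purely absolutely
continuous, and the spectral measure of any $f\in C_c^\infty$ has density
$\la W(\lambda)f,\mu(\lambda)W(\lambda)f\ra$ on $\Omega$.
\end{lemma}

\begin{proof}
For $\Im z>0$, let $u=(H-z)^{-1}f$ and $h=f-Vu\in Y\cap L^2$. Then $u=\mR_0(z)h$
and $T(z)h=f$. Because $\la Vu,u\ra$ is real,
\begin{equation}\label{eq:Im}
 \Im\la f,(H-z)^{-1}f\ra=\Im\la h,\mR_0(z)h\ra.
\end{equation}
By Lemma~\ref{lem:free}, $h=T(z)^{-1}f$ extends continuously to $\Omega$ with
values in $Y$. It does so with values in $L^{3/2}$ as well, since
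$h=f-V\mR_0(z)h$. By Young's inequality, the double integral
$\la h_1,k*h_2\ra$ converges absolutely and is continuous in
$h_1,h_2\in L^1\cap L^{3/2}$ and $k\in L^{3/2}+L^\infty$. Thus \eqref{eq:Im}
extends continuously to $\Omega$, where it equals $\pi\la Wf,\mu Wf\ra$ by
\eqref{eq:mu}. Stone's formula and the density of $C_c^\infty$ in $L^2$ finish the
proof.
\end{proof}

By polarization and the density of $C_c^\infty$ in $Y$, it follows that
\eqref{eq:Stone} holds as an identity of operators from $Y$ to $Y^*$, provided
$W$ exists on $\Lambda$ and $\|W^*\mu W\|$ is integrable there. If $T(0)$ is also
invertible, we can take $\Omega=(-\lambda_0,\lambda_0)$ and omit $P_{ac}$.

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
By Lemma~\ref{lem:N} below, $T(0)$ is injective, hence invertible. For small
$\lambda_0$, Lemmas~\ref{lem:calc} and~\ref{lem:free} give
$$
 W=(I+T(0)^{-1}E)^{-1}T(0)^{-1}=O_s(1),\qquad W^*\mu W=O_s(|\lambda|).
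$$
Since $1>s-1$, Lemma~\ref{lem:FT} bounds \eqref{eq:Stone} by $\la t\ra^{-s}$.
\end{proof}

\section{Low energy expansions when zero is not regular}\label{sec:exp}

By Lemma~\ref{lem:N}, the space $\mN$ has a finite basis $\psi_1,\dots,\psi_n$,
and the functions $\phi_j=V\psi_j$ form a basis of $\ker T(0)$. They satisfy
$\psi_j=-G\phi_j$ and $|\phi_j|\les\la x\ra^{-\beta-1}$, so that
$\phi_j\in L^{1,1+\gamma}$. For $c\in\C^n$ let
$$
 \Psi c=\sum_jc_j\psi_j,\qquad \Phi c=\sum_jc_j\phi_j,\qquad
 \ell c=\int\Phi c\,dx\in\C^2.
$$
The symmetry of $V$ and $G$ gives
$\la\psi_j,T(0)h\ra=\la\psi_j+G\phi_j,h\ra=0$, that is, $\Psi^*T(0)=0$. Define
$n\times n$ matrices by
$$
 A(\lambda)=g(\lambda)\,\ell^*\ell+Q,\qquad
 Q_{jk}=-\frac1{2\pi}\iint\log|x-y|\,\phi_j(x)^*\phi_k(y)\,dx\,dy.
$$
We have $\Psi^*E\Phi=\Phi^*(\mR_0-G)\Phi$ and
$g(\lambda r)=g(\lambda)-\frac1{2\pi}\log r$. Hence Lemma~\ref{lem:dilate} and the
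last two columns of \eqref{eq:table} yield
\begin{equation}\label{eq:compress}
 \Psi^*E\Phi=\lambda A+O_s(|\lambda|^{2-\eps}),\qquad
 \Phi^*\mu\Phi=\frac{|\lambda|}{4\pi}\,\ell^*\ell+O_s(\lambda^2).
\end{equation}
Here the error kernels grow at most like $\la x-y\ra^{1+\gamma}$, which is
integrable against $|\phi_j(x)||\phi_k(y)|$.

\begin{lemma}\label{lem:A}
For small $\lambda_0$, we have $A^{-1}=O_s(1)$ and
$\ell A^{-1}=O_s\big(|\log|\lambda||^{-1}\big)$.
\end{lemma}

\begin{proof}
The Hermitian matrix $Q$ is positive definite on $\ker\ell$ by Lemma~\ref{lem:Q}.
It follows that $M\ell^*\ell+Q$ is positive definite for some $M$ (Finsler's
lemma). Indeed, otherwise there are unit vectors $c_M$ with
$M|\ell c_M|^2+\la c_M,Qc_M\ra\le0$, and a limit point $c$ as $M\to\infty$ has
$\ell c=0$ and $\la c,Qc\ra\le0$.

For small $\lambda_0$ we have $\Re g\ge M$ on $\Lambda$, so
$\Re\la c,Ac\ra\gtrsim|c|^2$ and $A^{-1}$ is uniformly bounded. Since
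$|\lambda^jg^{(j)}|\les1$ for $j=1,2$, Lemma~\ref{lem:calc}~ii) gives
$A^{-1}=O_s(1)$. Next, $\ell$ and $\ell^*\ell$ have the same kernel, so
$\ell=C\ell^*\ell$ for a constant matrix $C$. Therefore
$$
 \ell A^{-1}=\frac1g\,C\,(I-QA^{-1}),
$$
and $1/g=O_s(|\log|\lambda||^{-1})$.
\end{proof}

\begin{prop}\label{prop:W}
For small $\lambda_0$, the operator $T(\lambda)$ is invertible on $Y$ for all
$\lambda\in\Lambda$, and
$$
 W(\lambda)=\lambda^{-1}\Phi A(\lambda)^{-1}\Psi^*+O_s(|\lambda|^{-2\eps}).
$$
\end{prop}

\begin{proof}
Since $T(0)$ is Fredholm, there is a bounded operator $\Gamma$ on $Y$ with
$\Gamma T(0)=I-P$, where $P$ is a projection onto $\ker T(0)$. By
Lemmas~\ref{lem:calc} and~\ref{lem:free},
$$
 Z:=(I+\Gamma E)^{-1}=I+O_s(|\lambda|^{1-\eps}).
$$
By \eqref{eq:compress} and Lemma~\ref{lem:A},
$$
 B:=\Psi^*EZ\Phi=\lambda A+O_s(|\lambda|^{2-2\eps})
 =\lambda A\big(I+O_s(|\lambda|^{1-2\eps})\big).
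$$
So $B$ is invertible, and $B^{-1}=\lambda^{-1}A^{-1}+O_s(|\lambda|^{-2\eps})$.

Suppose that $(T(0)+E)h=f$, and write $Ph=\Phi c$. Applying $\Gamma$ and $\Psi^*$
to the equation gives, respectively,
$$
 h=Z(\Phi c+\Gamma f),\qquad \Psi^*Eh=\Psi^*f.
$$
Substituting the first identity into the second, we find
$Bc=\Psi^*(I-EZ\Gamma)f$. Hence
$$
 h=\big[Z\Gamma+Z\Phi B^{-1}\Psi^*(I-EZ\Gamma)\big]f.
$$
Taking $f=0$ shows that $T(\lambda)$ is injective. It is therefore invertible, and
$W$ is the operator in brackets. The expansion follows, because $Z$ and
$I-EZ\Gamma$ are both $I+O_s(|\lambda|^{1-\eps})$.
\end{proof}

\section{Low energy decay when zero is not regular}\label{sec:nonreg}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii) and iii)]
Choose $\eps$ so that $2\eps<\frac12-\gamma$. Proposition~\ref{prop:W}, the bound
$\mu=O_s(|\lambda|)$, and \eqref{eq:compress} give
\begin{align*}
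 W^*\mu W
 &=\lambda^{-2}\,\Psi(A^{-1})^*\,\Phi^*\mu\Phi\,A^{-1}\Psi^*
   +O_s(|\lambda|^{-2\eps})\\
 &=\Psi\rho\Psi^*+O_s(|\lambda|^{-2\eps}),\qquad\text{where}\quad
 \rho=\frac{(\ell A^{-1})^*(\ell A^{-1})}{4\pi|\lambda|}.
\end{align*}
Since $-2\eps>s-1$, Lemma~\ref{lem:FT} shows that the error term contributes
$O(\la t\ra^{-s})$ to \eqref{eq:Stone}, as an operator from $Y$ to $Y^*$. The main
term contributes
\begin{equation}\label{eq:Ft}
 F_t=\Psi\Big(\int_\R e^{-it\lambda}\chi(\lambda)\rho(\lambda)\,d\lambda\Big)\Psi^*,
\end{equation}
which has rank at most $n$ and does not depend on $\gamma$. By Lemma~\ref{lem:A},
$\rho=O_s\big((|\lambda|\log^2|\lambda|)^{-1}\big)$. The $\psi_j$ are bounded, so
Lemma~\ref{lem:FT} gives both estimates for $\|F_t\|_{L^1\to L^\infty}$. This
proves ii). If $\mN\subset L^2$, then $\ell=0$ by Lemma~\ref{lem:N}, and so
$F_t=0$. This proves iii).
\end{proof}

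It remains to see that, in all three parts, the cut-off can be chosen
independently of $\gamma$. Let $\lambda_0$ be half of the value obtained for
$\gamma=0$ and $\eps=\frac18$. For $0<|\lambda|\le\lambda_0$, the operator
$T(\lambda)$ is injective on $L^1\supset Y$, hence invertible on $Y$ for every
admissible $\gamma$. On each set $\{c\le|\lambda|\le\lambda_0\}$ with $c>0$, the
inverses $W$ and $A^{-1}$ are bounded by continuity, so they are $O_s(1)$ there by
the proof of Lemma~\ref{lem:calc}~ii). All weights are comparable to one on such a
set. Thus the estimates that we proved near zero hold on all of $\Lambda$.

\section{Threshold solutions}\label{sec:TC}

\begin{lemma}\label{lem:N}
The map $\psi\mapsto V\psi$ is an isomorphism from $\mN$ onto the kernel of $T(0)$
in $Y$, with inverse $\phi\mapsto-G\phi$. Every $\psi\in\mN$ satisfies
$|\psi(x)|\les\la x\ra^{-1}$, and $\psi\in L^2$ if and only if
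$\int V\psi\,dx=0$.
\end{lemma}

\begin{proof}
For any bounded $\psi$, splitting the integral at $|x-y|=\la x\ra/2$ gives
\begin{equation}\label{eq:decay}
 |GV\psi(x)|\les\int\frac{\la y\ra^{-\beta}}{|x-y|}\,dy
 \les\la x\ra^{1-\beta}+\la x\ra^{-1}\les\la x\ra^{-1}.
\end{equation}
Let $\psi\in\mN$. Then $\psi+GV\psi$ is annihilated by $D_0$, hence harmonic, and
it tends to zero at infinity. So $\psi=-GV\psi$. This gives the decay of $\psi$
and shows that $V\psi\in\ker T(0)$.

Conversely, let $\phi=-VG\phi\in Y$ and $\psi=-G\phi$, so that $\phi=V\psi$.
Since $G\in L^{3/2}+L^\infty$ and $V\in L^1\cap L^\infty$, Young's inequality gives
successively $\phi\in L^{3/2}$, $\phi\in L^3$ and $\psi\in L^\infty$. Now
\eqref{eq:decay} and $D_0\psi=-\phi=-V\psi$ show that $\psi\in\mN$.

Finally, $|\widehat\psi(\xi)|=|\widehat\phi(\xi)|/|\xi|$, and $\widehat\phi$ is
Lipschitz and square integrable because $|\phi|\les\la x\ra^{-\beta-1}$. Hence
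$\psi\in L^2$ exactly when $\widehat\phi(0)=0$.
\end{proof}

The second lemma is the classical positivity of the logarithmic energy of a
neutral charge, with its usual proof.

\begin{lemma}\label{lem:Q}
If $c\ne0$ and $\ell c=0$, then $\la c,Qc\ra>0$.
\end{lemma}

\begin{proof}
The function $\phi=\Phi c$ is nonzero and has integral zero. In Frullani's formula
$$
 -\log r=\int_0^\infty\big(e^{-ur^2}-e^{-u}\big)\frac{du}{2u}
$$
the integrand has a fixed sign for each $r$. Also
$\log|x-y|\,|\phi(x)||\phi(y)|$ is integrable. So Fubini's theorem applies, and
$$
 \la c,Qc\ra=\frac1{4\pi}\int_0^\infty
 \Big(\iint e^{-u|x-y|^2}\phi(x)^*\phi(y)\,dx\,dy\Big)\frac{du}u.
$$
The inner integral is positive, since a Gaussian has a positive Fourier transform.
\end{proof}

We now compare our terminology with that of \cite{EGG}, where $V=v^*Uv$ with
$U^2=I$ and $|v|\les\la x\ra^{-\beta/2}$. There zero is called regular if the
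Fredholm operator $U+vGv^*$ is invertible on $L^2$, that is, if its kernel is
trivial. The case of only an eigenvalue is that of a nontrivial kernel on which
$\int v^*\eta\,dx=0$. We have $v^*L^2\subset Y$ and
$T(0)v^*=v^*U(U+vGv^*)$. So, by Lemma~\ref{lem:N}, $\psi\mapsto\eta=Uv\psi$ is an
isomorphism from $\mN$ onto this kernel, with inverse $\eta\mapsto-Gv^*\eta$.
Since $v^*\eta=V\psi$, the definitions agree.

\section{An integral estimate}\label{sec:int}

\begin{lemma}\label{lem:FT}
If $f=O_s(w)$ and $w$ is integrable on $\Lambda$, then
$$
 \Big\|\int_\R e^{-it\lambda}\chi(\lambda)f(\lambda)\,d\lambda\Big\|
 \les\int_\Lambda w(\lambda)\la t\lambda\ra^{-s}\,d\lambda.
$$
For $w=|\lambda|^a$ with $a>s-1$, the right side is $O(\la t\ra^{-s})$. For
$w=(|\lambda|\log^2|\lambda|)^{-1}$ it is bounded, and it is $O(1/\log|t|)$ when
$|t|>2$.
\end{lemma}

\begin{proof}
We may assume $t\neq0$. Let $\tau=\pi/|t|$, and extend $F=\chi f=O_s(w)$ by zero
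outside $\Lambda$. Translation by $\tau$ changes the sign of $e^{-it\lambda}$, so
$$
 \int_\R e^{-it\lambda}F(\lambda)\,d\lambda
 =\frac14\int_\R e^{-it\lambda}\,\delta_\tau^2F(\lambda)\,d\lambda.
$$
The region $|\lambda|<4\tau$ contributes at most
$\int_{|\lambda|<6\tau}\|F\|\,d\lambda$, and $\la t\lambda\ra\approx1$ in this
integral. If $|\lambda|\ge4\tau$, the points $\lambda$, $\lambda+\tau$,
$\lambda+2\tau$ are within a factor of two of each other. As
$4\lambda_1<\lambda_0$, either $F$ vanishes at all three or they all lie in
$\Lambda$. In the latter case \eqref{eq:Os} gives
$\|\delta_\tau^2F(\lambda)\|\les w(\lambda)\la t\lambda\ra^{-s}$. This proves the
inequality.

For $w=|\lambda|^a$, use $\la t\lambda\ra\ge|\lambda|\la t\ra$. The logarithmic
weight is integrable on $\Lambda$. For this weight and $|t|>2$, the regions
$|\lambda|<|t|^{-1/2}$ and $|\lambda|\ge|t|^{-1/2}$ contribute $O(1/\log|t|)$ and
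$O(|t|^{-s/2})$, respectively.
\end{proof}

\end{document}
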